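\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\tr{\operatorname{tr}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\vol{\operatorname{vol}}
\newcommand\J{\mathbf J}
\newcommand\cO{\mathcal O}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}

\begin{document}

\title[Regularity and intersection numbers]{On regularity, linear syzygies, and intersection numbers of adjoint line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a globally generated divisor on a complex projective manifold $X$ of dimension $n$. It is classical that $K_X+N$ is $0$-regular with respect to $L$ when $N-nL$ is ample. This condition can miss the true threshold by a factor $n$. We show that $nL$ may be replaced by any class $M$ such that $(M^k\cdot Z)\ge k\,(L\cdot M^{k-1}\cdot Z)$ for all $k$ and all $k$-dimensional subvarieties $Z$ (Theorem~\ref{main} (a)). This is a criterion of Nakai--Moishezon type for Castelnuovo--Mumford regularity, and it gives a numerical form of Skoda's global division theorem. Conversely, the criterion is asymptotically necessary up to the factor $1+\frac12+\cdots+\frac1n$, and this factor is optimal in every dimension (Theorem~\ref{main} (b)).
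\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows $X$ is a smooth complex projective variety of dimension $n\ge1$, and subvarieties are irreducible. A coherent sheaf $\mathcal F$ is \emph{$0$-regular with respect to} a divisor $L$ if $H^i(X,\mathcal F(-iL))=0$ for all $i\ge1$.

Mumford \cite{Mu} showed that this vanishing controls global generation and multiplication maps. For adjoint bundles it is usually verified by the Kawamata--Viehweg theorem. The resulting statement on multiplication maps is the basic case of the division theorem of Skoda \cite{Sk}, whose algebraic form is due to Ein and Lazarsfeld \cite{EL}. These facts can be collected as follows.

\begin{thm}[\cite{Mu,Sk,EL}]\label{classical}
Let $L$ be a nef divisor, and let $N$ be a divisor such that $N-nL$ is nef and big.
\begin{itemize}
\item[(a)] $K_X+N$ is $0$-regular with respect to $L$;
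\item[(b)] if $V\subset H^0(L)$ is base point free, then $V\otimes H^0(K_X+N)\to H^0(K_X+N+L)$ is onto.
\end{itemize}
\end{thm}

The coefficient $n$ is needed when $N$ is proportional to an ample $L$. In general it is wasteful, because the vanishing of $H^i$ asks only for partial positivity of $N-iL$. Better results are known when $L$ has small numerical dimension, or when it splits into globally generated pieces (cf.~\cite{HSS}). K\"uronya \cite{Ku} obtained vanishing from positivity on general complete intersections. Partial positivity is, however, hard to detect numerically. Totaro \cite{To} showed that the direct analogue of Kleiman's criterion fails for it. Ottem \cite{Ot} showed that its cohomological and metric versions differ, which answered a question of Demailly, Peternell and Schneider \cite{DPS}.

We consider the problem of reading off the regularity of adjoint bundles from intersection numbers. For a nef divisor $L$, we say that an $\R$-divisor $M$ satisfies \emph{property $\J_L$} if
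\[
(M^k\cdot Z)\ \ge\ k\,(L\cdot M^{k-1}\cdot Z)\qquad\text{for every subvariety $Z\subseteq X$ of dimension $k\ge1$.}
\]
For instance, $nL$ satisfies $\J_L$. For ample divisors $L$ and $M$ we compare the numerical threshold
\[
\theta(L,M)=\sup_{k,\,Z}\ \frac{k\,(L\cdot M^{k-1}\cdot Z)}{(M^k\cdot Z)}
\]
with a cohomological one. Call $t>0$ \emph{admissible} if, for all $m\ge1$ and all divisors $N$ with $N-tmM$ ample, $K_X+N$ is $0$-regular with respect to $mL$. Let $\rho(L,M)$ be the infimum of the admissible numbers, and put $H_n=1+\frac12+\cdots+\frac1n$. We prove the following.

\begin{thm}\label{main}
Let $L$ be a nef divisor on $X$.
\begin{itemize}
\item[(a)] Suppose that $M$ satisfies $\J_L$ and that $N$ is a divisor with $N-M$ nef and big. Then
\[
H^i(X,K_X+N-jL)=0\qquad\text{for all } i\ge1 \text{ and } j\le i.
\]
If $V\subset H^0(L)$ is base point free, then $\bigoplus_{q\ge0}H^0(K_X+N+qL)$ is generated in degree $0$ and has a linear resolution over $\Sym V$.
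\item[(b)] If $L$ and $M$ are ample divisors, then
\[
\frac{\theta(L,M)}{H_n}\ \le\ \rho(L,M)\ \le\ \theta(L,M).
\]
In every dimension, each of the two inequalities is an equality for some $(X,L,M)$.
\end{itemize}
\end{thm}

Let $\nu(L,M)$ be the least $t$ such that $tM-L$ is nef. Theorem~\ref{classical} gives $\rho\le n\nu$, and Example~\ref{ex:lower} has $\rho=\nu$. We always have $\theta\le n\nu$, so Theorem~\ref{main} contains Theorem~\ref{classical}, and it reduces the possible loss from a factor $n$ to a factor $H_n\le1+\log n$.

The theorem stops short of a formula for $\rho$, and by (b) no formula in terms of $\theta$ and $n$ alone exists for $n\ge2$. The problem it treats is not, to our knowledge, a formally posed conjecture. It does not decide whether $K_X+mA$ is normally generated for all ample $A$ on all surfaces, with $m$ an absolute constant. That question is left open by the counterexamples of Caucci and Park \cite{CP} to Mukai's conjecture.

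The inequalities in $\J_L$ are borrowed from K\"ahler geometry. In strict form, the one for $Z=X$ is the bigness criterion of Siu \cite{Si} for $M-L$. Lejmi and Sz\'ekelyhidi \cite{LS} conjectured that inequalities of this kind characterize the solvability of Donaldson's $J$-equation \cite{Do}. This was proved in a uniform version by G.~Chen \cite{Ch}, and then by Datar and Pingali \cite{DP} and by Song \cite{So}. Their existence theorem is the deep input for (a). Our observation is that a solution of the twisted $J$-equation is a K\"ahler metric in which the Bochner--Kodaira method applies to all the bundles $N-iL$ at once. Part (b) rests on an inequality for Hilbert polynomials of $0$-regular sheaves.

We also deduce a criterion for global generation, a covering theorem for polytopes, and a converse to the Andreotti--Grauert theorem up to the factor $H_n$.

\section{Preliminaries}

\subsection{Notations and Definitions}
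\begin{itemize}
\item A divisor is integral unless it is called a $\Q$-divisor or an $\R$-divisor. We use the same letter for a divisor and its line bundle, and $\equiv$ denotes numerical equivalence.
\item For a K\"ahler form $\omega$ and a real $(1,1)$-form $\chi$, the function $\tr_\omega\chi=n\,\chi\wedge\omega^{n-1}/\omega^n$ is the sum of the eigenvalues of $\chi$ with respect to $\omega$.
\item A graded module $G=\bigoplus_{q\ge0}G_q$ over $S=\Sym V$ is generated in degree $0$ with a linear resolution if $\Tor_p^S(G,\C)_{p+q}=0$ for all $p\ge0$ and $q\ge1$.
\item A divisor $D$ is \emph{$q$-ample} if, for every coherent sheaf $\mathcal F$, we have $H^i(\mathcal F(mD))=0$ for $i>q$ and $m\gg0$. An $\R$-divisor is \emph{$q$-positive} if its class contains a smooth closed $(1,1)$-form with at least $n-q$ positive eigenvalues at every point.
\end{itemize}

\subsection{Property $\J_L$ and the Twisted $J$-Equation}

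\begin{lemma}\label{formal}
Let $L$ be nef and suppose that $M$ satisfies $\J_L$.
\begin{itemize}
\item[(a)] $M-L$ is nef, and hence so is $M$.
\item[(b)] If $B$ is a nef $\R$-divisor, then $M+B$ satisfies $\J_L$.
\item[(c)] If $f:Y\to X$ is a morphism of projective varieties, then $f^*M$ satisfies $\J_{f^*L}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the case $k=1$ of the definition, and (c) follows from the projection formula.

For (b) we may assume, by continuity, that $B$ is an ample $\Q$-divisor. Since $k\binom{k-1}{s}=(k-s)\binom ks$, we have
\[
(M+B)^k-kL(M+B)^{k-1}=B^k+\sum_{s=0}^{k-1}\binom ks B^s\big(M^{k-s}-(k-s)LM^{k-s-1}\big).
\]
For $Z$ of dimension $k$, the class $B^s\cdot Z$ is represented by an effective $\Q$-cycle of dimension $k-s$. So every term on the right is nonnegative on $Z$.
\end{proof}

We use two analytic results. The first is a special case of the numerical criterion of Datar and Pingali for generalised Monge--Amp\`ere equations.

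\begin{thm}[\cite{DP}, see also \cite{Ch}]\label{DP}
Let $\chi$ and $\omega_0$ be K\"ahler forms on $X$ such that
\[
\int_Z\big(\omega_0^k-k\,\chi\wedge\omega_0^{k-1}\big)>0
\]
for every subvariety $Z\subseteq X$ of dimension $k\ge1$. Then there is a K\"ahler form $\omega$ in the class of $\omega_0$ with
\[
\omega^n=n\,\chi\wedge\omega^{n-1}+c\,\chi^n,
\]
where $c>0$ is the constant determined by integration over $X$. In particular, $\tr_\omega\chi<1$ on $X$.
\end{thm}

The second is the Bochner--Kodaira--Nakano inequality in bidegree $(n,i)$.

\begin{thm}[{\cite[Chapter VII]{De}}]\label{BKN}
Let $\omega$ be a K\"ahler form on $X$ and let $D$ be a hermitian line bundle. Let $\gamma_1\le\cdots\le\gamma_n$ be the eigenvalues of its curvature form with respect to $\omega$. If $1\le i\le n$ and $\gamma_1+\cdots+\gamma_i>0$ at every point, then $H^i(X,K_X+D)=0$.
\end{thm}

\begin{corollary}\label{trace}
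Let $L$ and $M$ be ample divisors and let $c>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $k\,(L\cdot M^{k-1}\cdot Z)<c\,(M^k\cdot Z)$ for every subvariety $Z$ of dimension $k\ge1$;
\item[(ii)] there are K\"ahler forms $\chi\in c_1(L)$ and $\omega\in c_1(M)$ with $\tr_\omega\chi<c$;
\item[(iii)] $\theta(L,M)<c$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{DP}, applied to the classes of $L$ and $cM$, shows that (i) implies (ii). Assume (ii) and put $c'=\max_X\tr_\omega\chi<c$. The trace of a positive form does not increase on restriction to a subspace. Hence $k\,\chi\wedge\omega^{k-1}\le c'\omega^k$ on the smooth locus of $Z$, and integration gives $\theta(L,M)\le c'$. Clearly (iii) implies (i).
\end{proof}

\section{Regularity of adjoint bundles and property $\J_L$}

In this section we prove the two parts of Theorem~\ref{main} in turn. Each proof is followed by its consequences and by examples.

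\subsection{The proof of Theorem~\ref{main} (a)}

\begin{proof}[The proof of Theorem~\ref{main} (a)]
If $j<0$ we may absorb $-jL$ into $N$. So we assume $0\le j\le i\le n$ and $i\ge1$.

\medskip
Step {\it I}. \emph{The vanishing holds when $N-M$ is ample.}

By Lemma~\ref{formal} (a), $N$ is ample. Choose $0<\delta<1$ such that $(1-\delta)N-M$ is still ample. By Lemma~\ref{formal} (b), $(1-\delta)N$ satisfies $\J_L$, that is,
\[
k\,(L\cdot N^{k-1}\cdot Z)\le(1-\delta)(N^k\cdot Z)
\]
for all $Z$ of dimension $k\ge1$. Fix $0<\varepsilon<\delta/n$. Then $L+\varepsilon N$ is ample, and
\[
k\,\big((L+\varepsilon N)\cdot N^{k-1}\cdot Z\big)\le(1-\delta+k\varepsilon)(N^k\cdot Z)<(N^k\cdot Z).
\]
Take a K\"ahler form $\chi$ in the class of $L+\varepsilon N$. Theorem~\ref{DP} gives a K\"ahler form $\omega\in c_1(N)$ with $\tr_\omega\chi<1$.

The form $\Theta=(1+j\varepsilon)\omega-j\chi$ represents $c_1(N-jL)$. By the $\partial\bar\partial$-lemma it is the curvature form of a hermitian metric on $N-jL$. All eigenvalues of $\chi$ are positive, so any $i$ eigenvalues of $\Theta$ with respect to $\omega$ have sum at least
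\[
i(1+j\varepsilon)-j\tr_\omega\chi>0.
\]
Theorem~\ref{BKN} gives $H^i(K_X+N-jL)=0$.

\medskip
Step {\it II}. \emph{The vanishing holds when $B=N-M$ is nef and big.}

We follow Kawamata's covering argument. By Kodaira's lemma, $B\equiv A+E$ with $A$ an ample $\R$-divisor and $E$ an effective $\Q$-divisor. Let $\mu:Y\to X$ be a log resolution of $E$ obtained by blowing up smooth centers. Let $F$ be an effective exceptional divisor such that $-F$ is $\mu$-ample.

For $0<t<1$ the class $A_t=(1-t)B+tA$ is ample. Choose first $t$ and then $\eta>0$ small and rational, so that $\mu^*A_t-\eta F$ is ample and all coefficients of $\Delta=t\mu^*E+\eta F$ are less than $1$. The divisor $\Delta$ has simple normal crossing support. Put $D=\mu^*N-\Delta$. Then
\[
\lceil D\rceil=\mu^*N\qquad\text{and}\qquad D-\mu^*M\equiv\mu^*A_t-\eta F .
\]
By \cite[Theorem 1-1-1]{KMM} there is a finite Galois cover $\tau:W\to Y$, with $W$ smooth and $\tau^*D$ integral, such that $\cO_Y(K_Y+\lceil D\rceil)$ is the invariant summand of $\tau_*\cO_W(K_W+\tau^*D)$.

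Put $f=\mu\circ\tau$. Then $f^*M$ satisfies $\J_{f^*L}$ by Lemma~\ref{formal} (c), and $\tau^*D-f^*M$ is ample. Step {\it I} gives $H^i(W,K_W+\tau^*D-jf^*L)=0$. By the projection formula, $H^i(Y,K_Y+\mu^*(N-jL))=0$. Since $R\mu_*\cO_Y(K_Y)=\cO_X(K_X)$, the vanishing on $X$ follows.

\medskip
Step {\it III}. \emph{The resolution is linear.}

This is the standard Koszul argument. Put $\mathcal F=\cO_X(K_X+N)$, and let $\mathcal M$ be the kernel of the surjection $V\otimes\cO_X\to L$. For $p\ge0$ there is an exact sequence
\begin{equation}\label{koszul}
0\to\wedge^{p+1}\mathcal M\to\wedge^{p+1}V\otimes\cO_X\to\wedge^p\mathcal M\otimes L\to0 .
\end{equation}
We claim that
\begin{equation}\label{claim}
H^i(\wedge^p\mathcal M\otimes\mathcal F(-jL))=0\qquad\text{for } p\ge0,\ i\ge1,\ j\le i-1 .
\end{equation}
This is trivial for $i>n$, and we descend on $i$. Twist \eqref{koszul} by $\mathcal F(-(j+1)L)$. The group in \eqref{claim} then lies in an exact sequence between
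\[
\wedge^{p+1}V\otimes H^i(\mathcal F(-(j+1)L))\qquad\text{and}\qquad H^{i+1}(\wedge^{p+1}\mathcal M\otimes\mathcal F(-(j+1)L)).
\]
The first group vanishes by Step {\it II} and the second by induction.

Let $G_q=H^0(\mathcal F(qL))$ for $q\ge0$, and let $S=\Sym V$. For $q\ge1$, the group $\Tor^S_p(G,\C)_{p+q}$ is the cokernel of the map
\[
\wedge^{p+1}V\otimes G_{q-1}\longrightarrow H^0(\wedge^p\mathcal M\otimes\mathcal F(qL)).
\]
By \eqref{koszul} this cokernel embeds in $H^1(\wedge^{p+1}\mathcal M\otimes\mathcal F((q-1)L))$, which is zero by \eqref{claim}.
\end{proof}

\begin{remark}\label{singular}
Property $\J_L$ makes sense for Cartier divisors on any projective variety, and it passes to a resolution. So Theorem~\ref{main} (a) also holds for Cartier divisors $L,M,N$ on a variety with rational singularities, with $\omega_X$ in place of $\cO_X(K_X)$.
\end{remark}

\begin{corollary}
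Let $L$ be ample and globally generated, and let $N$ be ample. Suppose that $(N^k\cdot Z)>k\,(L\cdot N^{k-1}\cdot Z)$ for every subvariety $Z$ of dimension $k\ge1$. Then $K_X+N+B$ is globally generated for every nef divisor $B$.
\end{corollary}

\begin{proof}
By Corollary~\ref{trace}, $\theta=\theta(L,N)<1$. The class $\theta N$ satisfies $\J_L$, and $N+B-\theta N$ is ample. So $K_X+N+B$ is $0$-regular with respect to $L$. It is then globally generated by Mumford's theorem \cite[Theorem 1.8.5]{La}.
\end{proof}

\begin{example}
Write $M=L+B$. On a surface, $\J_L$ says that $B$ is nef and $B^2\ge L^2$. On a threefold it says that $B$ is nef, that $B^2\cdot S\ge L^2\cdot S$ for every surface $S\subset X$, and that $B^3\ge3BL^2+2L^3$. Theorem~\ref{classical} covers only the classes for which $B-L$, respectively $B-2L$, is nef.
\end{example}

On a toric variety only finitely many inequalities have to be checked. Let $Q\subset\R^n$ be an $n$-dimensional lattice polytope, and let $P$ be a lattice polytope whose normal fan is refined by that of $Q$. Each face $F$ of $Q$ determines a face $P_F$ of $P$, a translate of which lies in the affine span of $F$. If $nP$ is a Minkowski summand of $Q$, then Carath\'eodory's theorem shows that $P+Q$ is covered by the translates of $Q$ by the vertices of $P$ (cf.~\cite{HH}). That hypothesis can be weakened as follows.

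\begin{corollary}
Suppose that
\[
\frac{d}{dt}\Big|_{t=0^+}\vol_k(F+tP_F)\le\vol_k(F)
\]
for every face $F$ of $Q$ of dimension $k\ge1$, including $Q$ itself. Then $P+Q=\bigcup_v(v+Q)$, where $v$ runs over the vertices of $P$.
\end{corollary}

\begin{proof}
Let $L$ and $M$ be the divisors given by $P$ and $Q$ on the toric variety of $Q$. The hypothesis is the inequality in $\J_L$ for the invariant subvarieties. Every effective cycle is rationally equivalent to an effective invariant cycle \cite{FMSS}, so $M$ satisfies $\J_L$.

Apply Remark~\ref{singular} to $mL$, $mM$ and $N=(m+1)M$. Take for $V$ the span of the characters at the vertices of $mP$, which is base point free. The sections of $\omega_X(N)$ and $\omega_X(N+mL)$ have bases given by the interior lattice points of $(m+1)Q$ and $mP+(m+1)Q$. Hence every interior lattice point of $mP+(m+1)Q$ lies in $mv+(m+1)Q$ for some vertex $v$ of $P$. Now divide by $m$ and let $m\to\infty$.
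\end{proof}

\subsection{The proof of Theorem~\ref{main} (b)}

The harmonic numbers enter through the next lemma.

\begin{lemma}\label{hilbert}
\leavevmode
\begin{itemize}
\item[(a)] Let $\mathcal F$ be a $0$-regular coherent sheaf on a projective space, with support of dimension at most $k$. Then its Hilbert polynomial $P$ satisfies $P'(0)\le H_k\,P(0)$.
\item[(b)] Let $L$ be ample, let $D$ be a $\Q$-divisor, and let $Z\subseteq X$ be a subvariety of dimension $k\ge1$. Suppose that, for infinitely many $m$, the divisor $mD$ is integral and $\cO_Z(mD)$ is $0$-regular with respect to $mL$. Then
\[
k\,(L\cdot D^{k-1}\cdot Z)\le H_k\,(D^k\cdot Z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a): We show by induction on $k$ that
\begin{equation}\label{expansion}
P(x)=\sum_{j=0}^kh_j\binom{x+j}{j}\qquad\text{with all } h_j\ge0 .
\end{equation}
This is clear for $k=0$. For $k\ge1$, the restriction of $\mathcal F$ to a general hyperplane is $0$-regular and has Hilbert polynomial $P(x)-P(x-1)$. Write that polynomial as $\sum_{j<k}h'_j\binom{x+j}{j}$ with $h_j'\ge0$. Then
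\[
P(x)=P(-1)+\sum_{j<k}h'_j\binom{x+j+1}{j+1}.
\]
Regularity gives $H^i(\mathcal F(-1))=0$ for all $i\ge1$, so $P(-1)=h^0(\mathcal F(-1))\ge0$. This proves \eqref{expansion}.

At $x=0$ the polynomial $\binom{x+j}{j}=\prod_{i=1}^j(1+x/i)$ has value $1$ and derivative $H_j$, where $H_0=0$. Hence $P'(0)=\sum h_jH_j\le H_kP(0)$.

(b): For large $m$ the divisor $mL$ is very ample, so (a) applies to $P_m(x)=\chi(\cO_Z(mD+xmL))$ for infinitely many $m$. By asymptotic Riemann--Roch, $k!\,m^{-k}P_m(x)$ converges coefficientwise to $((D+xL)^k\cdot Z)$. The inequality in (a) passes to the limit.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main} (b)]
Put $\theta=\theta(L,M)$. For each $m\ge1$ the class $m\theta M$ satisfies $\J_{mL}$. By part (a), $\theta$ is admissible, and so $\rho\le\theta$.

Conversely, let $t$ be admissible and let $s>t$ be rational. Fix a subvariety $Z$ of dimension $k\ge1$. Since $M$ is ample, there is a resolution, possibly infinite,
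\[
\cdots\to\cO_X(-a_1M)^{b_1}\to\cO_X(-a_0M)^{b_0}\to\cO_Z\to0 .
\]
Let $m$ be such that $sm$ is an integer, and put
\[
N_r=(sm-a_r)M-K_X+rmL\qquad(0\le r\le n).
\]
For large $m$, all the classes $N_r-tmM$ are ample. Since $t$ is admissible, we get
\[
H^{i+r}\big((sm-a_r)M-imL\big)=H^{i+r}\big(K_X+N_r-(i+r)mL\big)=0
\]
for all $i\ge1$ and $0\le r\le n$. Chasing through the resolution gives $H^i(\cO_Z(smM-imL))=0$ for all $i\ge1$. Lemma~\ref{hilbert} (b) with $D=sM$ now yields
\[
k\,(L\cdot M^{k-1}\cdot Z)\le s\,H_k\,(M^k\cdot Z).
\]
Therefore $\theta\le sH_n$. Letting $s$ decrease to $t$ and taking the infimum over $t$, we obtain $\theta\le H_n\rho$.

The cases of equality are given in the two examples below.
\end{proof}

\begin{example}[$\rho=\theta$]
Let $X$ be arbitrary and let $M=L$, so that $\theta=n$. Given $t<n$, choose a rational number $s$ with $t<s<n$, and put $N=smL$ for $m$ large and divisible. Then $H^n(K_X+N-nmL)$ is dual to $H^0((n-s)mL)$, which is nonzero. So $t$ is not admissible, and $\rho=n$.
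\end{example}

\begin{example}[$\rho=\theta/H_n$]\label{ex:lower}
Let $X=(\P^1)^n$ and $c=n!$, and put
\[
L=\cO\big(c,\tfrac c2,\dots,\tfrac cn\big),\qquad M=\cO(c,\dots,c).
\]
Taking $Z=X$ gives $\theta\ge H_n$. Let $N=\cO(b_1,\dots,b_n)$ with $N-mM$ ample, so that $b_j>mc$ for all $j$. On the $j$-th factor, $K_X+N-imL$ has degree $b_j-2-imc/j$, which is at least $-1$ for $j\ge i$. So at most $i-1$ factors have nonzero $H^1$, and the K\"unneth formula gives $H^i(K_X+N-imL)=0$.

Hence $\rho\le1$. Together with $\theta\le H_n\rho$, this forces $\rho=1$ and $\theta=H_n$. Here $\nu=1$, so Theorem~\ref{classical} gives only $\rho\le n$.
\end{example}

A $q$-positive divisor is $q$-ample by the Andreotti--Grauert theorem, and the converse fails in general \cite{Ot}. For the divisors that occur in the definition of regularity, the converse holds up to the factor $H_n$.

\begin{corollary}
Let $L$ and $M$ be ample, and suppose that $M-iL$ is $(i-1)$-ample for $i=1,\dots,n$. Then $cM-iL$ is $(i-1)$-positive for all $c>H_n$ and $i=1,\dots,n$.
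\end{corollary}

\begin{proof}
For each subvariety $Z$ and all large $m$, the sheaf $\cO_Z(mM)$ is $0$-regular with respect to $mL$. So $\theta(L,M)\le H_n$ by Lemma~\ref{hilbert} (b). By Corollary~\ref{trace} there are K\"ahler forms $\chi\in c_1(L)$ and $\omega\in c_1(M)$ with $\tr_\omega\chi<c$. At each point, at most $i-1$ eigenvalues of $\chi$ are greater than or equal to $c/i$. Thus $c\omega-i\chi$ has at least $n-i+1$ positive eigenvalues.
\end{proof}

The proof of $\theta\le H_n\rho$ is algebraic and works in any characteristic. The proof of $\rho\le\theta$ does not, and Theorem~\ref{main} (a) can fail in positive characteristic because Kodaira vanishing does. An asymptotic version may survive.

\medskip
\noindent{\bf Question.} Let $L$ and $M$ be ample divisors on a smooth projective variety over an algebraically closed field of positive characteristic, and assume that $\theta(L,M)<1$. Is $M-iL$ then $(i-1)$-ample for every $i\ge1$?

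\end{document}
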